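\documentclass[11pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\step}[1]{\medskip\noindent{\bf \##1:}}

\begin{document}
\title{On the lifted axis of an alternating annular link}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $\LL$ be a link in a thickened round annulus $A\times I\subset S^3$, and let $B$ be the unknotted axis through the hole of $A$. Suppose that $\LL$ meets a spanning disc for $B$ an odd number of times. Then $B$ lifts to a single null-homologous knot $\Bt$ in the branched double cover $\Si(\LL)$. We give a direct proof of the following theorem of L. Roberts, \cite{Rob2}. Its detailed form is Theorem \ref{thm:main} below.

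\begin{thm}[Roberts]
If $\LL$ has an alternating projection to $A$ and $\det(\LL)\neq0$, then the Turaev torsion $\check\tau(\Si(\LL)-\Bt)$ determines the $\Z/2\Z$-graded groups $\widehat{HFK}(\Si(\LL),\Bt)$ over $\Z$. Moreover, $\Si(\LL)$ is an $L$-space and $\tau(\Bt,\s)=0$ in every $Spin^c$ structure $\s$.
\end{thm}

\noindent Roberts first worked over $\Z/2\Z$, using a spectral sequence from Khovanov skein homology, \cite{Rob1}. The proof over $\Z$ in \cite{Rob2} is an induction along a tree of resolutions. It uses the surgery exact sequence at each branching, and the $L$-space results of \cite{Doub} to control signs and $Spin^c$ structures. At the leaves it uses the computation for alternating knots in \cite{Alte} together with a signature formula.

\medskip\noindent None of these ingredients is needed here, and no holomorphic disc is counted. We draw one Heegaard diagram for $\Bt$ and check that every domain in it satisfies
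$$
\mu(\phi)=n_z(\phi)+n_w(\phi).
$$
This makes the differential on $\widehat{CFK}$ vanish and collapses both spectral sequences in Theorem \ref{thm:main}. A handleslide then fixes the absolute gradings, which gives $\tau=0$. As a by-product, $\widehat{HFK}$ has a basis of Kauffman states whose two omitted regions are the ones pierced by $B$. The argument covers alternating links only; we do not address the extension to a quasi-alternating class which Roberts remarks on after his proof.

\medskip\noindent The plan of finding a diagram whose generators are states, with grading tied to filtration, is that of P. Ozsv\'ath and Z. Szab\'o in \cite{Alte}. The closest earlier work is by J. Greene, \cite{Gree}. He gave a singly pointed diagram for $\Si(\LL)$ generated by ordinary Kauffman states, deduced the $L$-space property for alternating links, and computed the gradings from a four-manifold. Our diagram is built instead from the polyhedral decomposition of Thurston and Menasco, \cite{Mena}, in which $\Bt$ is visible. The sum (\ref{eq:orth}) below expresses the orthogonality of cuts and flows in a planar graph, which Greene applied to correction terms in \cite{Latt}. States omitting two non-adjacent regions also occur in \cite{GuKa}.

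\section{Background on gradings}

\noindent Let $K$ be a null-homologous knot in a rational homology sphere $Y$, presented by a Heegaard diagram $(\Si,\al,\be,w,z)$ of genus $n$. We use four general facts.

\medskip\noindent{\bf (a)} A basepoint $u$ assigns to each generator $\x$ a $Spin^c$ structure $\s_u(\x)$ and a rational grading $\gr_u(\x)$. Two generators have the same $Spin^c$ structure exactly when they are joined by a domain $\phi$, and then
$$
\gr_u(\x)-\gr_u(\y)=\mu(\phi)-2n_u(\phi),
$$
\cite{Disk, Tria}. Since $K$ is null-homologous, $\s_w=\s_z$. The Maslov grading is $\gr_w$, and the Alexander filtration is $\F=\frac12(\gr_w-\gr_z)$, \cite{Knot}, \cite[\S1.2]{Zemk}. When $\widehat{HF}(Y,\s)\cong\Z$, we write $d(\s)$ for its grading.

\medskip\noindent{\bf (b)} Lipshitz's formula, \cite[Corollary 4.10]{Lips}, reads
$$
\mu(\phi)=e(\phi)+n_\x(\phi)+n_\y(\phi).
$$
The Euler measure $e$ is additive and equals $1-k/2$ on a $2k$-gon. The term $n_\x$ is the sum, over the points of $\x$, of the average of the four adjacent multiplicities.

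\medskip\noindent{\bf (c)} With the standard $\Z/2\Z$-grading, $\chi(\widehat{HF}(Y,\s))=1$ for every $\s$, \cite[\S5]{Prop}, and by \cite[Theorem 3.1]{Grig}
$$
(T-1)\,\check\tau(Y-K)=\sum_{\s,k}\chi\big(\widehat{HFK}(Y,K;\s,k)\big)\,T^k\cdot\s .
$$

\medskip\noindent{\bf (d)} Handleslides preserve gradings, in the following sense. Let $\al'$ be a second set of attaching curves for the $\al$-handlebody, and let $\Theta$ be a generator of $(\Si,\al',\al,u)$ representing the top class of $\widehat{HF}(\#^nS^1\times S^2)$. If there is a triangle $\psi\in\pi_2(\Theta,\x,\x')$ in $(\Si,\al',\al,\be)$ with $\mu(\psi)=n_u(\psi)=0$, then $\s_u(\x)=\s_u(\x')$ and $\gr_u(\x)=\gr_u(\x')$. This is the grading formula of \cite[\S7]{Tria} for a product cobordism.

\section{Reading the homology from one diagram}

\noindent An alternating projection is connected exactly when the determinant is non-zero, since by the matrix-tree theorem the determinant of a connected one counts the spanning trees of its black graph. So under the hypothesis below, $Y=\Si(\LL)$ is a rational homology sphere.

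\begin{theorem}\label{thm:main}
Suppose that $\LL$ has a connected alternating projection to $A$ and meets the spanning disc for $B$ an odd number of times. Then $Y$ is an $L$-space, and for every $\s\in Spin^c(Y)$ the following hold over $\Z$.
\begin{enumerate}
\item $\widehat{HFK}(Y,\Bt;\s,k)$ is free and lies in Maslov grading $d(\s)+k$, hence in $\Z/2\Z$-grading $k$. Its rank is $(-1)^k$ times the coefficient of $T^k\cdot\s$ in $(T-1)\check\tau(Y-\Bt)$.
\item The spectral sequence from $\widehat{HFK}(Y,\Bt;\s)$ to $\widehat{HF}(Y,\s)$ collapses at $E^2$, and $\tau(\Bt,\s)=0$.
\item The spectral sequence of the filtration $[\x,i,j]\mapsto i+j$ on $CFK^\infty(Y,\Bt;\s)$ collapses at $E^2$.
\end{enumerate}
\end{theorem}

\noindent{\bf Proof:} View the projection $D$ in $S^2$. It has $n$ crossings and $n+2$ regions, and by adding a kink we may assume $n\ge1$. At each crossing number the quadrants $1,2,3,4$ counterclockwise, so that the under-strand separates $1$ from $2$ and $3$ from $4$. Because $D$ alternates, we can color the regions so that $1,3$ are always black and $2,4$ are always white. Choose a center in each region, so that $B$ passes through two of the centers. By the parity hypothesis these lie in a black region $v_0$ and a white region $f_0$.

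\step{I} \emph{A Heegaard splitting.} The checkerboard surfaces cut $S^3$ into an upper and a lower ball, \cite{Mena}. The faces of this cell decomposition are the regions. Its edges are the vertical crossing arcs and the arcs into which they divide $\LL$. Its vertices are the top and bottom ends $c^\pm$ of the arc at each crossing $c$. The boundary of each ball is a copy of $S^2$ carrying $D$. On the lower ball $c^-$ appears once, at $c$. On the upper ball $c^+$ appears once and $c^-$ appears twice, at the midpoints of the two edges of $D$ which run under $c$.

Lift this decomposition to $Y$. A loop crossing just two faces links $\LL$ oddly exactly when their colors differ. So the four lifted balls form a cycle
$$
C_0\ \overset{\text{black}}{\longleftrightarrow}\ C_1\ \overset{\text{white}}{\longleftrightarrow}\ C_2\ \overset{\text{black}}{\longleftrightarrow}\ C_3\ \overset{\text{white}}{\longleftrightarrow}\ C_0,
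$$
in which neighbors share all their faces of the indicated color. Let $C_1$ and $C_3$ be the lifts of the upper ball. Each edge in $Y$ is surrounded by four faces of alternating colors, and hence by each $C_i$ exactly once. Therefore the closure of $C_3$ contains all the edges, and it is a ball with $n$ pairs of boundary points identified, one pair for each $c^-$.

A regular neighborhood $U_\be$ of this closure is a handlebody of genus $n$. Its complement $U_\al$ is a neighborhood of the graph $\Gamma$ dual to the remaining cells. This graph has a vertex in each of $C_0,C_1,C_2$ and one edge through each region.

\step{II} \emph{The curves and basepoints.} The surface $\Si=\partial U_\al$ consists of three copies $\Si_0,\Si_1,\Si_2$ of $S^2$, parallel to the boundaries of $C_0,C_1,C_2$. Tubes join $\Si_0$ to $\Si_1$ at the black centers, and $\Si_1$ to $\Si_2$ at the white centers. Let $\al_r$ encircle the tube in the region $r$.

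The faces cut a small sphere about $c^-\in S^3$ into a square in the lower ball and two bigons in the upper ball. One bigon is bounded by the quadrants $1,2$ and the other by $3,4$. Upstairs we therefore see two squares, in $C_0$ and $C_2$, separated by a belt of four bigons lying alternately in $C_1$ and $C_3$. The circle through both squares and both $C_1$-bigons separates the two corners of $C_3$. The cone on it meets $U_\be$ in a disc, and these $n$ discs cut $U_\be$ into a ball. Call the boundary of the disc $\be_c$. It passes through the tubes of the quadrants $1,2,4,3$ in that order, as in Figure \ref{fig:beta}, so it has one intersection with the $\al$ curves for each quadrant at $c$.

\begin{figure}[ht]
\begin{center}
\begin{tikzpicture}[scale=0.85, tube/.style={circle,draw,inner sep=1.5pt}]
\foreach \h in {0,4.6,9.2}{
 \begin{scope}[xshift=\h cm]
 \draw[gray] (-1.3,1.3)--(1.3,-1.3);
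 \draw[gray] (-1.3,-1.3)--(-0.15,-0.15) (0.15,0.15)--(1.3,1.3);
 \end{scope}}
\node at (0,-2.2) {$\Si_0$};
\node at (4.6,-2.2) {$\Si_1$};
\node at (9.2,-2.2) {$\Si_2$};
\node[tube] (a1) at (1.4,0) {$1$};
\node[tube] (a3) at (-1.4,0) {$3$};
\draw[very thick,->] (a3)--(a1);
\node at (0,0.9) {$p_2$};
\node at (0,-0.9) {$p_4$};
\node[tube] (b1) at (6,0) {$1$};
\node[tube] (b2) at (4.6,1.4) {$2$};
\node[tube] (b3) at (3.2,0) {$3$};
\node[tube] (b4) at (4.6,-1.4) {$4$};
\draw[very thick,->] (b1)--(b2);
\draw[very thick,->] (b4)--(b3);
\node at (4.6,0.5) {$m$};
\node at (6.05,0.85) {$m'$};
\node at (3.1,-0.85) {$m''$};
\node[tube] (c2) at (9.2,1.4) {$2$};
\node[tube] (c4) at (9.2,-1.4) {$4$};
\draw[very thick,->] (c2)--(c4);
\node at (10.1,0) {$p_1$};
\node at (8.3,0) {$p_3$};
\end{tikzpicture}
\end{center}
\caption{The four arcs of $\be_c$, drawn over the crossing $c$. The small circles are the feet of tubes, and the letters are the multiplicities used in \#III.}\label{fig:beta}
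\end{figure}

Any black region $v$ and white region $f$ give a spanning tree of $\Gamma$. Omitting $\al_v$ and $\al_f$ therefore leaves a Heegaard diagram $\HH(v,f)$ for $Y$, and we call $v,f$ its \emph{roots}. A generator is a \emph{state}: a choice of a quadrant $x_c$ at each crossing which avoids the roots and uses every other region exactly once.

Put $z$ at the center of $f_0$ on $\Si_0$, and $w$ at the center of $v_0$ on $\Si_2$. The knot $\Bt$ runs once around the cycle $C_0,C_1,C_2,C_3$, through the lifts of $v_0$ and $f_0$, and it meets $\Si$ at $z$ and $w$. In $U_\al$ it is an unknotted arc along the two omitted tubes, and in $U_\be$ it is a diameter of $C_3$. Thus $(\HH(v_0,f_0),w,z)$ presents $(Y,\Bt)$.

\step{III} \emph{Every domain $\phi$ joining two states $\x,\y$ satisfies}
\begin{equation}\label{eq:index}
\mu(\phi)=n_z(\phi)+n_w(\phi).
\end{equation}
Cut $\Si$ along all the curves, including the two omitted ones. On $\Si_0$ the $\be$ arcs form the black graph, and on $\Si_2$ they form the white graph. These two sheets thus contribute one polygon $P_r$ about the center of each region $r$, with two corners for each quadrant in $r$. On $\Si_1$ the arcs cross each edge of $D$ exactly once, because $D$ alternates, and they leave one octagon about each crossing.

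Let $p(r)$ be the multiplicity of $\phi$ on $P_r$, so that $n_z=p(f_0)$ and $n_w=p(v_0)$. At a crossing $c$, let $p_i$ be the value of $p$ on the region containing quadrant $i$, and let $m$ be the multiplicity on the octagon. All sums over $c$ below refer to these local quantities. Since $\x$ and $\y$ each use every non-root region once, the Euler measure is
\begin{equation}\label{eq:euler}
e(\phi)=n_z+n_w+\sum_c\Big(\tfrac12(p_{x_c}+p_{y_c})-\tfrac12(p_1+p_2+p_3+p_4)-m\Big).
\end{equation}

Orient $\Si$ to agree with $S^2$ on $\Si_0$ and $\Si_2$, and so to disagree on $\Si_1$. From Figure \ref{fig:beta}, the multiplicities beside $\be_c$ are
$$
\begin{array}{c|cccc}
\text{arc}&3\to1&1\to2&2\to4&4\to3\\ \hline
\text{left}&p_2&m'&p_1&m\\
\text{right}&p_4&m&p_3&m''
\end{array}
$$
where $m',m''$ belong to neighboring octagons. The formula in (b) is symmetric in $\x$ and $\y$. So, exchanging their names if necessary, we may assume that along every $\be_c$ the difference ``left minus right'' rises by one at $x_c$, falls by one at $y_c$, and is otherwise constant. Write $\delta_i$ for its jump at quadrant $i$, so that $\delta_i=[x_c=i]-[y_c=i]$. Then
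\begin{equation}\label{eq:jumps}
\begin{aligned}
(m'-m)-(p_2-p_4)&=\delta_1,&\qquad (p_1-p_3)-(m'-m)&=\delta_2,\\
(p_2-p_4)-(m-m'')&=\delta_3,&\qquad (m-m'')-(p_1-p_3)&=\delta_4.
\end{aligned}
\end{equation}

Let $i\mapsto\bar\imath$ exchange $1$ with $2$ and $3$ with $4$. Let $\epsilon_i$ be $1$ for black quadrants and $-1$ for white ones. By (\ref{eq:jumps}), the four multiplicities at the intersection point in quadrant $i$ add up to $2(m+p_{\bar\imath})+\epsilon_i\delta_i$. Hence
$$
n_\x+n_\y=\sum_c\Big(m+\tfrac12(p_{\bar x_c}+p_{\bar y_c})+\tfrac14(\epsilon_{x_c}-\epsilon_{y_c})\Big).
$$
The $\epsilon$ terms sum to zero, as $\x$ and $\y$ use the same regions. Adding (\ref{eq:euler}) gives
$$
\mu(\phi)=n_z+n_w+\tfrac12\sum_c b_c,
$$
where
$$
b_c=(p_{x_c}+p_{\bar x_c})+(p_{y_c}+p_{\bar y_c})-(p_1+p_2)-(p_3+p_4).
$$

We claim that every $b_c$ is zero. Put $\lambda_c=p_1-p_3$ and $\kappa_c=p_2-p_4$. Then
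\begin{equation}\label{eq:orth}
\sum_c\lambda_c\kappa_c=\sum_c\big((p_1p_2+p_3p_4)-(p_2p_3+p_4p_1)\big)=0.
\end{equation}
Indeed, an edge of $D$ between regions $r$ and $r'$ contributes $p(r)p(r')$ at the end where it runs under, and $-p(r)p(r')$ at the end where it runs over. On the other hand, the first row of (\ref{eq:jumps}) gives $\lambda_c-\kappa_c=\delta_1+\delta_2\in\{0,\pm1\}$. Two integers differing by at most one have a non-negative product, so (\ref{eq:orth}) forces $\lambda_c\kappa_c=0$ for every $c$.

If exactly one of $x_c,y_c$ lies in $\{1,2\}$, then $b_c=0$ by its definition. Otherwise $b_c=\pm(\lambda_c+\kappa_c)$ and $\delta_1+\delta_2=0$. In that case $\lambda_c=\kappa_c$, so both vanish. This proves (\ref{eq:index}), for any choice of the roots.

\step{IV} \emph{Adjacent roots.} Suppose for this step that the roots $v,f$ share an edge of $D$. Consider the crossing where this edge runs under, with the numbering chosen so that the edge separates $1$ from $2$. The first three entries in the ``left'' row of the table belong to $P_f$, an octagon, and $P_v$, and only omitted curves separate them. So $n_z=n_w$ for every domain. By (\ref{eq:index}) and (a), states in the same $Spin^c$ structure have the same grading. By (c), there is then exactly one state in each $Spin^c$ structure.

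It follows that $Y$ is an $L$-space. The partition of the states into $Spin^c$ classes does not depend on the basepoint, so for \emph{any} basepoint $u$ and any state $\x$ of this diagram,
\begin{equation}\label{eq:adjacent}
\gr_u(\x)=d(\s_u(\x)).
\end{equation}

\step{V} \emph{Every $\s$ contains a state of $\HH(v_0,f_0)$ with $\gr_w=\gr_z=d(\s)$.} Let $\TT$ be a spanning tree of the black graph. The remaining crossings form a spanning tree $\TT^*$ of the white graph. Given any roots $v,f$, direct the two trees away from them and choose at each crossing the quadrant at the head of its edge. This is a state $\x_\TT(v,f)$. When the roots are adjacent, every state arises in this way, \cite{Kauf}, \cite[\S2.3]{Gree}.

Keep $v_0$ and the point $z\in\Si_0$ fixed. We show that $\s_z$ and $\gr_z$ of $\x_\TT(v_0,f)$ do not depend on $f$. It is enough to compare two regions $f_1,f_2$ joined by an edge $c$ of $\TT^*$. The states $\x=\x_\TT(v_0,f_1)$ and $\x'=\x_\TT(v_0,f_2)$ differ only at $c$. There they occupy the two ends of the arc $\be_c\cap\Si_2$, with $\x$ on $\al_{f_2}$ and $\x'$ on $\al_{f_1}$.

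Let $\al$ be the curves of $\HH(v_0,f_1)$. Form $\al'$ from the curves of $\HH(v_0,f_2)$ as follows. Push a finger of $\al_{f_1}$ along $\be_c\cap\Si_2$ until it just crosses $\al_{f_2}$, and replace each other curve by a close translate meeting the original twice. This isotopy can be chosen to preserve the $\be$ curves and fix $z$, so $(\Si,\al',\be)$ is still $\HH(v_0,f_2)$.

The curves of $\al'$ and $\al$ now meet in $n$ pairs of points, and each pair is joined by a bigon missing $z$. The periodic domains of $(\Si,\al',\al,z)$ are spanned by the differences of the two thin bigons between each curve and its translate, together with one more domain. That domain is $+1$ on $\Si_2$ outside the finger and $-1$ on the bigon at the fingertip. Every non-zero combination takes both signs, so this diagram is admissible. Its $2^n$ generators therefore form a basis of $\widehat{HF}(\#^nS^1\times S^2)$, and the top one, $\Theta$, consists of the initial vertices of the bigons.

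At each point of $\x$, a $\be$ arc cuts one of the bigons in two and ends at the corresponding point of $\x'$. Keep the half containing the vertex of $\Theta$. These halves are $n$ disjoint embedded triangles with convex corners, and they miss $z$. They form a class in $\pi_2(\Theta,\x,\x')$ with $\mu=n_z=0$, so (d) gives the claimed independence of $f$.

Now move $f$ to a neighbor of $v_0$ and apply \#IV with $u=z$. We find that $\gr_z=d(\s_z)$ on each $\x_\TT(v_0,f_0)$, and that these states represent all the $Spin^c$ structures. The same argument with the colors exchanged keeps $f_0$ and $w\in\Si_2$ fixed, and moves the black root by fingers on $\Si_0$. It gives $\gr_w=d(\s_w)$ on the same states. Since $\s_w=\s_z$, the step is proved.

\step{VI} \emph{Conclusion.} By (\ref{eq:index}) and (a), the quantity $\gr_w-\F=\frac12(\gr_w+\gr_z)$ is constant on the states in $\s$. By \#V the constant is $d(\s)$. So every state in $\s$ satisfies
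$$
\gr_w(\x)=d(\s)+\F(\x).
$$
Also by (\ref{eq:index}), every class of index one has $n_z+n_w=1$.

In particular, the differential on $\widehat{CFK}$ is zero, and $\widehat{HFK}(Y,\Bt;\s,k)$ is free on the states in $\s$ with $\F=k$. These have grading $d(\s)+k$, and $d(\s)$ is the even grading, so (1) follows from (c).

The differential on $\widehat{CF}(Y,\s)$ counts classes with $n_w=0$ and $n_z=1$, so it lowers $\F$ by exactly one. Its spectral sequence therefore has no differential after $d^1$. The homology is $\Z$ in grading $d(\s)$, where all the states have $\F=0$. Hence $\tau(\Bt,\s)=0$, which proves (2).

Finally, each term in the differential on $CFK^\infty$ lowers $i+j$ by $n_w+n_z=1$. Again only $d^1$ can be non-zero, which proves (3). $\Diamond$

\section{An example}

\noindent Let $\LL$ be the closure of $(\sigma_1\sigma_2^{-1})^2$, as in Example 2 of \cite{Rob2}. The black graph is a triangle through $v_0$ with the opposite edge doubled, and the white graph has the same form with respect to $f_0$. There are nine states. Five are the states $\x_\TT$, one in each $Spin^c$ structure, and these have $\F=0$. The other four come from directing the two-edge cycle in each graph in either of its two ways.

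Reversing the black cycle is realized by the rectangle $P_{f_0}$, which contains $z$. Reversing the white cycle is realized by the rectangle $P_{v_0}$, which contains $w$. So these four states share a $Spin^c$ structure, and by the symmetry of $\widehat{HFK}$ they have $\F=1,0,0,-1$. That structure has ranks $1,3,1$, and each of the other four has a single $\Z$. This agrees with the torsion which Roberts computes by Fox calculus.

\begin{thebibliography}{99}

\bibitem{Gree} J. Greene, \emph{A spanning tree model for the Heegaard Floer homology of a branched double-cover}, J. Topol. 6 (2013), 525--567; arXiv:0805.1381.

\bibitem{Latt} J. Greene, \emph{Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013), 717--750.

\bibitem{Grig} J. E. Grigsby, \emph{Knot Floer homology in cyclic branched covers}, Algebr. Geom. Topol. 6 (2006), 1355--1398.

\bibitem{GuKa} N. G\"ug\"umc\"u and L. Kauffman, \emph{Mock Alexander polynomials}, preprint, 2024.

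\bibitem{Kauf} L. Kauffman, \emph{Formal Knot Theory}, Mathematical Notes 30, Princeton University Press, 1983.

\bibitem{Lips} R. Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. 10 (2006), 955--1096; correction, Geom. Topol. 18 (2014), 17--30.

\bibitem{Mena} W. Menasco, \emph{Polyhedra representation of link complements}, Contemp. Math. 20 (1983), 305--325.

\bibitem{Alte} P. Ozsv\'ath and Z. Szab\'o, \emph{Heegaard Floer homology and alternating knots}, Geom. Topol. 7 (2003), 225--254.

\bibitem{Disk} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. 159 (2004), 1027--1158.

\bibitem{Prop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and three-manifold invariants: properties and applications}, Ann. of Math. 159 (2004), 1159--1245.

\bibitem{Knot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004), 58--116.

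\bibitem{Doub} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005), 1--33.

\bibitem{Tria} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006), 326--400.

\bibitem{Rob1} L. Roberts, \emph{On knot Floer homology in double branched covers}, arXiv:0706.0741.

\bibitem{Rob2} L. Roberts, \emph{On knot Floer homology for some fibered knots}, arXiv:0706.0743.

\bibitem{Zemk} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019), 207--323; arXiv:1701.03454.

\end{thebibliography}

\end{document}
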